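\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{The critical coupling for bound states of the decaying\\
Anderson model and eigenvalue asymptotics beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d\ge3$ and $0<\alpha\le1$, let
$H=-\Delta+\lambda\omega_n\jp n^{-\alpha}$ on $\Z^d$, where the
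$\omega_n$ are independent and identically distributed with mean zero and
variance one. Let $g_d$ be the lattice Green function at the origin. For
$\alpha=1$ we prove that, almost surely, $H$ has finitely many negative
eigenvalues if and only if
\[
 \lambda^2\le\frac{(d-2)^2}{4g_d}.
\]
Above this coupling, and at every positive coupling when $\alpha<1$, we
determine the leading term of the eigenvalue counting function. It is that
of the deterministic potential $-g_d\lambda^2\jp n^{-2\alpha}$. We assume
only $\EE|\omega_0|^{d/\alpha}<\infty$, which for symmetric laws is necessary
for $H$ to be bounded below. The proof uses a ground-state transform with a
random corrector. The critical coupling itself is treated by a radial
supersolution and a stable form of the Hardy inequality near infinity. We
also obtain the corresponding results for quasi-periodic factors of mean
zero.
\end{abstract}

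\section{Introduction}

Whether a decaying potential binds finitely or infinitely many states is
decided by comparing it with the kinetic energy at large distances. For
attractive potentials on $\R^d$, $d\ge3$, the answer is classical. Write
$\jp x=(1+|x|^2)^{1/2}$. The operator $-\Delta-\kappa\jp x^{-2}$ has finitely
many negative eigenvalues exactly when $\kappa$ does not exceed the Hardy
constant
\[
 A_d:=\frac{(d-2)^2}{4}.
\]
More precisely, let $N_c(E;W)$ be the number of eigenvalues of $-\Delta-W$ on
$\R^d$ below $-E$. For $0<\alpha\le1$ and $\kappa\ge0$,
\begin{equation}\label{eq:continuum}
 \lim_{E\downarrow0}
 \frac{N_c(E;\kappa\jp x^{-2\alpha})}{\Lambda_\alpha(E)}=\Phi_\alpha(\kappa).
\end{equation}
For $\alpha<1$ this is the phase-space law obtained by bracketing (see
\cite[Theorem~XIII.82]{RS} and \cite{Raikov}), with
\[
 \Lambda_\alpha(E):=E^{\frac d2-\frac d{2\alpha}},\qquad
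 \Phi_\alpha(\kappa):=
 \frac{\Gamma(\frac d{2\alpha}-\frac d2)}
      {2^d\,\Gamma(\frac d2+1)\,\Gamma(\frac d{2\alpha})}\,
 \kappa^{\frac d{2\alpha}}.
\]
For $\alpha=1$ it is the law of Kirsch--Simon \cite{KS}, refined in
\cite{HM}, with
\[
 \Lambda_1(E):=|\log E|,\qquad
 \Phi_1(\kappa):=\frac1{2\pi}\sum_{k\ge0}m_k
 \bigl(\kappa-A_d-k(k+d-2)\bigr)_+^{1/2}.
\]
Here $m_k$ is the dimension of the space of spherical harmonics of degree $k$.

We consider the same questions for the decaying Anderson model on
$\ell^2(\Z^d)$,
\begin{equation}\label{eq:model}
 H=-\Delta+V,\qquad V(n)=\lambda\omega_n\jp n^{-\alpha},\qquad\lambda>0.
\end{equation}
Here $\Delta u(n)=\sum_{|m-n|=1}(u(m)-u(n))$, and the $\omega_n$ are
independent, identically distributed real variables with $\EE\omega_0=0$ and
$\EE\omega_0^2=1$. Let $N_H(E)$ be the number of eigenvalues of $H$ below
$-E$, counted with multiplicity. The mean potential is zero, and an estimate
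by $|V|$ discards the cancellation between sites. Neither therefore predicts
the behaviour of $N_H$.

For decaying random potentials of one sign, the number of bound states was
studied by Figotin--Germinet--Klein--M\"uller \cite{FGKM}.
Molchanov--Vainberg \cite{MV} considered deterministic wells added to a
nonnegative random background. For centred variables, Safronov--Vainberg
\cite{SV} showed that the negative spectrum can be finite under decay slower
than $|x|^{-2}$. Recent eigenvalue bounds at weak disorder are given in
\cite{Safronov}.

There is a parallel theory for deterministic oscillation. Its standard device
is to write the potential as a divergence; see \cite{CG,MazyaV,DHS}. This
already points to $\alpha=1$ as the borderline exponent, but the resulting
bounds lose a constant factor. On the half-line, the critical coupling for
the alternating potential $(-1)^n\lambda/n$ is known \cite{DHKS,DHS}. For
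almost periodic factors on $\R^d$, Raikov \cite{Raikov} found the eigenvalue
asymptotics when the mean is nonzero, and upper bounds when it vanishes. To
our knowledge, neither the critical coupling nor the leading term of $N_H$
has been determined for \eqref{eq:model} in dimensions $d\ge3$.

Both are expressed through the lattice Green function
$G=(-\Delta)^{-1}\delta_0$. Set
\[
 e(\theta):=2\sum_{j=1}^d(1-\cos\theta_j),\qquad
 g_d:=G(0)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\theta}{e(\theta)}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge3$, $0<\alpha\le1$, $\lambda>0$ and
$\EE|\omega_0|^{d/\alpha}<\infty$. Then, almost surely,
$\sigma_{\rm ess}(H)=[0,4d]$ and
\begin{equation}\label{eq:main-count}
 \lim_{E\downarrow0}\frac{N_H(E)}{\Lambda_\alpha(E)}
 =\Phi_\alpha(g_d\lambda^2).
\end{equation}
For $\alpha=1$, the negative spectrum is almost surely finite if
\begin{equation}\label{eq:main-critical}
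 \lambda\le\lambda_c(d):=\frac{d-2}{2\sqrt{g_d}},
\end{equation}
and almost surely infinite otherwise.

If instead $\EE(\omega_0)_-^{d/\alpha}=\infty$, then $H$ is almost surely
unbounded below.
\end{theorem}

In dimension three, $g_3=0.25273\ldots$ and $\lambda_c(3)=0.9945\ldots$.
The last assertion shows that the moment condition cannot be weakened for
symmetric laws.

The theorem says that the disorder acts as the attractive potential
$-g_d\EE V(n)^2$. This is the second-order self-energy, familiar from the
work of Bourgain \cite{Bourgain} on extended states and of Elgart
\cite{Elgart} on localization at weak disorder. It is produced at the lattice
scale, whereas binding takes place at large distances. For this reason
$\lambda_c$ contains both a lattice constant and a continuum constant. The
case $\lambda=\lambda_c$ needs a separate argument, since no fixed fraction
of the kinetic energy is then available to absorb errors.

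The proof is organized as follows. Section~2 transfers \eqref{eq:continuum}
to the lattice and records the ground-state representation. Section~3 shows
that the Hardy inequality near infinity keeps its exact constant under a
class of rough perturbations. In Section~4 these results give a
deterministic criterion: the conclusions of the theorem hold whenever the
potential has a suitable corrector. Section~5 constructs the corrector for
\eqref{eq:model}. Section~6 gives consequences and lists the cases that are
not covered.

\section{Preliminaries}

All functions are real. Throughout, $d\ge3$, $0<\alpha\le1$ and
\[
 p:=d/\alpha\ge3.
\]
We write $\|\cdot\|_s$ for the norm of $\ell^s(\Z^d)$ and
$\nabla_ju(n)=u(n+e_j)-u(n)$, so that $-\Delta=\nabla^*\nabla$. Sums without
an index run over $\Z^d$. Put
\[
 \cE[u]:=\sum|\nabla u|^2,\qquad
 \cE_E[u]:=\cE[u]+E\|u\|_2^2,\qquad
 \cQ[u]:=\cE[u]+\sum Vu^2.
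\]
We call a function \emph{negligible} if it belongs to $\ell^s$ for some
$1\le s<p/2$. This class is closed under sums, translations and
multiplication by bounded functions.

\subsection{The deterministic counting function}

For $W$ tending to zero at infinity and $E>0$, let $N(E;W)$ be the number of
eigenvalues of the lattice operator $-\Delta-W$ below $-E$. It is the largest
dimension of a subspace on which $\cE_E[u]<\sum Wu^2$ for all $u\ne0$.
Splitting $\cE_E$ into two parts gives
\begin{equation}\label{eq:split}
 N(E;W_1+W_2)\le N\Bigl(E;\frac{W_1}{1-\delta}\Bigr)
                +N\Bigl(E;\frac{W_2}{\delta}\Bigr)\qquad(0<\delta<1).
\end{equation}
The Cwikel--Lieb--Rozenblum inequality on $\Z^d$ (see \cite{RoSo}) states
that
\begin{equation}\label{eq:CLR}
 N(E;W)\le C_d\sum(W-E)_+^{d/2}.
\end{equation}
Both inequalities also hold for $N_c$, with an integral in \eqref{eq:CLR}.

\begin{lemma}\label{lem:count}
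If $\kappa\ge0$ and $Z$ is negligible, then
\[
 \lim_{E\downarrow0}
 \frac{N(E;\kappa\jp n^{-2\alpha}+Z)}{\Lambda_\alpha(E)}=\Phi_\alpha(\kappa).
\]
\end{lemma}

\begin{proof}
\emph{Negligible terms.}
Every negligible $Z$ satisfies $N(E;|Z|)=o(\Lambda_\alpha(E))$. For
$\alpha=1$ the left side is bounded, by \eqref{eq:CLR}. For $\alpha<1$,
\[
 E^{(p-d)/2}N(E;|Z|)
 \le C\sum_{|Z|>E}|Z|^{p/2}\bigl(E/|Z|\bigr)^{(p-d)/2},
\]
and this tends to zero by dominated convergence.

\emph{Comparison with the continuum.}
Let $0\le W\le\varepsilon^2$, with $\varepsilon$ small, and let
$\widetilde W=W(n)$ on $Q_n=n+[0,1)^d$. We claim that
\begin{equation}\label{eq:compare}
 N_c\bigl(E;(1-\varepsilon^2)\widetilde W\bigr)\le N(E;W)
 \le N_c\bigl(E;(1+C\varepsilon)\widetilde W\bigr).
\end{equation}
Write $\cE^c_E[f]=\int(|\nabla f|^2+Ef^2)$ and $Pf(n)=\int_{Q_n}f$. Since
\[
 \nabla_jPf(n)=\int_0^1\!\int_{Q_n}\partial_jf(x+te_j)\,dx\,dt,
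\]
Jensen's inequality gives $\cE_E[Pf]\le\cE^c_E[f]$. The Poincar\'e inequality
on unit cubes gives
\[
 \int\widetilde Wf^2\le\sum W(Pf)^2+\varepsilon^2\cE^c_E[f].
\]
Thus $\cE^c_E[f]<(1-\varepsilon^2)\int\widetilde Wf^2$ implies
$\cE_E[Pf]<\sum W(Pf)^2$, and in particular $Pf\ne0$. This proves the first
inequality in \eqref{eq:compare}.

For the second, let $Iu$ be the multilinear interpolation of $u$. On each
cube, $Iu$ and $\partial_jIu$ are convex combinations of values of $u$ and
$\nabla_ju$, respectively. Each weight has integral one over $\R^d$, so
$\cE^c_E[Iu]\le\cE_E[u]$. On $Q_n$, the quantity $|u(n)-Iu|^2$ is at most a
constant times the energy of $u$ on the edges of that cube. Hence
\[
 \sum Wu^2\le(1+\varepsilon)\int\widetilde W(Iu)^2+C\varepsilon\,\cE[u],
\]
and the second inequality follows in the same way as the first.

\emph{Conclusion.}
Take $W=\kappa'\jp n^{-2\alpha}\mathbf 1_{\{|n|>R\}}$, with $\kappa'\ge0$ and
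$R$ so large that $W\le\varepsilon^2$. Up to bounded compactly supported
functions, $\widetilde W$ lies between
$(1\pm\varepsilon)\kappa'\jp x^{-2\alpha}$. By \eqref{eq:continuum},
\eqref{eq:compare} and the continuum forms of
\eqref{eq:split}--\eqref{eq:CLR}, the upper and lower limits of
$N(E;W)/\Lambda_\alpha(E)$ lie between
$\Phi_\alpha((1\pm C\varepsilon)\kappa')$.

The potential in the lemma differs from
$\kappa\jp n^{-2\alpha}\mathbf 1_{\{|n|>R\}}$ by a negligible function. Apply
\eqref{eq:split} in both directions with $\delta=\varepsilon$, and use the
preceding bounds with $\kappa'=(1-\varepsilon)^{\mp1}\kappa$. Since
$\Phi_\alpha$ is continuous, letting $\varepsilon\downarrow0$ completes the
proof.
\end{proof}

\subsection{Ground-state representation}

The following identity is standard; see \cite{FS,KPP}. We use it twice, once
with a radial function and once with a random one.

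\begin{lemma}\label{lem:gsr}
For every function $\psi$ and every finitely supported $v$,
\begin{equation}\label{eq:gsr}
 \cQ[\psi v]=\sum_{n,j}\psi(n)\psi(n+e_j)|\nabla_jv(n)|^2
             +\sum\psi\,(H\psi)\,v^2.
\end{equation}
\end{lemma}

\begin{proof}
Expanding both sides shows that
\[
 |\nabla_j(\psi v)(n)|^2=\psi(n)\psi(n+e_j)|\nabla_jv(n)|^2
   +\nabla_j\psi(n)\,\nabla_j(\psi v^2)(n).
\]
Sum over $n$ and $j$, and sum the last term by parts.
\end{proof}

\section{The critical Hardy inequality near infinity}

In this section $\alpha=1$. Put $a=(d-2)/2$, so that $A_d=a^2$. For
$0<\eta\le1$ define
\[
 h(n):=|n|^{-a}-|n|^{-a-\eta}\quad(|n|\ge2),\qquad h(n):=1\quad(|n|<2).
\]
Then $h\asymp\jp n^{-a}$ and $|\nabla h|\le Ch/\jp n$, with constants
depending on $d$ and $\eta$. Perturbed radial powers serve as lattice
supersolutions at the coefficient $A_d$ in \cite{Lizama}, for $d=3,4$ and on
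all of $\Z^d\setminus\{0\}$. We need only an exterior region, but in every
dimension and with a remainder that decays almost as slowly as $|n|^{-2}$.

For finitely supported $v$, write $w=v/h$ and set
\[
 \tau_j(n):=\sqrt{h(n)h(n+e_j)}\,|\nabla_jw(n)|,\qquad
 \cT[v]:=\sum_{n,j}\tau_j(n)^2.
\]

\begin{lemma}\label{lem:hardy}
If $v$ is finitely supported and vanishes on a sufficiently large ball about
the origin, then
\[
 \cE[v]-A_d\sum\jp n^{-2}v^2\ge\cT[v]+\frac{\eta^2}2\sum\jp n^{-2-\eta}v^2.
\]
\end{lemma}

\begin{proof}
Taylor's formula gives
$-\Delta|n|^{-\beta}=\beta(2a-\beta)|n|^{-\beta-2}+O(|n|^{-\beta-4})$.
Taking $\beta=a$ and $\beta=a+\eta$, we obtain for large $|n|$
\[
 -\Delta h-A_d|n|^{-2}h=\eta^2|n|^{-a-\eta-2}+O(|n|^{-a-4})
 \ge\frac{\eta^2}2|n|^{-2-\eta}h.
\]
Now apply Lemma~\ref{lem:gsr} to $v=hw$, with $V=0$.
\end{proof}

The two terms on the right control negligible potentials. The first controls
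the oscillation of $w$ on a cube, and the second controls its mean.

\begin{lemma}\label{lem:absorb}
If $1\le s\le d/2$ and $Z\in\ell^s$, then every finitely supported $v$
satisfies
\[
 \sum|Z|v^2\le C\|Z\|_s\Bigl(\cT[v]+\sum\jp n^{-d/s}v^2\Bigr).
\]
\end{lemma}

\begin{proof}
Divide each shell $[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d$, $k\ge0$, into
cubes of side $2^k$. Together with $[-1,1)^d$, these cubes partition $\Z^d$.
On such a cube $Q$, of side $L$, one has $\jp n\asymp L$ and
$h\asymp L^{-a}$.

Let $\bar w$ be the mean of $w$ on $Q$, and let $\cE_Q$ be the energy of the
edges inside $Q$. The Sobolev--Poincar\'e inequality on lattice cubes, which
follows from the Euclidean one by multilinear interpolation, reads
\[
 \|w-\bar w\|^2_{\ell^{2d/(d-2)}(Q)}\le C\cE_Q[w].
\]
Moreover, $\|Z\|_{d/2}\le\|Z\|_s$, $\sum_Q|Z|\le L^{d-d/s}\|Z\|_s$ and
$\bar w^2\le L^{-d}\sum_Qw^2$. By H\"older's inequality,
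\[
 \sum_Q|Z|w^2\le2\sum_Q|Z|(w-\bar w)^2+2\bar w^2\sum_Q|Z|
 \le C\|Z\|_s\Bigl(\cE_Q[w]+L^{-d/s}\sum_Qw^2\Bigr).
\]
Multiply by $L^{-2a}$ and sum over the cubes.
\end{proof}

We can now perturb the conductances, add a divergence and add a potential,
without lowering the constant $A_d$.

\begin{proposition}\label{prop:stable}
Let $b,B$ be vector fields and $Y$ a function on $\Z^d$. Suppose that
$b(n)\to0$ as $|n|\to\infty$, and that
\[
 Z_0:=|b|\jp n^{-2}+|B|^2+|B|\jp n^{-1}+|Y|
\]
belongs to $\ell^s$ for some $1\le s<d/2$. Put
\begin{equation}\label{eq:P}
 \cP[v]:=\sum_{n,j}b_j|\nabla_jv|^2+\sum B\cdot\nabla(v^2)+\sum Yv^2.
\end{equation}
Then there is $R$ such that
\[
 \cE[v]+\cP[v]\ge A_d\sum\jp n^{-2}v^2
\]
for every finitely supported $v$ vanishing on $\{|n|\le R\}$.
\end{proposition}

\begin{proof}
Choose $\eta=\min\{1,d/s-2\}$ and put $Z(n)=Z_0(n)+\sum_jZ_0(n-e_j)$. From
$\nabla_jv(n)=h(n+e_j)\nabla_jw(n)+w(n)\nabla_jh(n)$ we get
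\[
 |\nabla_jv|\le C\bigl(\tau_j+\jp n^{-1}|v|\bigr).
\]
Since $\nabla_j(v^2)(n)=(v(n)+v(n+e_j))\nabla_jv(n)$, it follows that
\begin{align*}
 |b_j|\,|\nabla_jv|^2&\le C|b|\,\tau_j^2+C|b|\jp n^{-2}v^2,\\
 |B_j\nabla_j(v^2)|&\le\tfrac14\tau_j^2
   +C\bigl(|B|^2+|B|\jp n^{-1}\bigr)\bigl(v(n)^2+v(n+e_j)^2\bigr).
\end{align*}
For large $R$ one has $C|b|\le1/4$ wherever $\tau_j\ne0$. Therefore
\[
 |\cP[v]|\le\tfrac12\cT[v]+C\sum_{|n|>R}Zv^2.
\]
By Lemma~\ref{lem:absorb} and $d/s\ge2+\eta$, the last term is at most
\[
 C\|Z\mathbf 1_{\{|n|>R\}}\|_s\Bigl(\cT[v]+\sum\jp n^{-2-\eta}v^2\Bigr).
\]
The factor in front is below $\eta^2/2\le1/2$ for large $R$.
Lemma~\ref{lem:hardy} then gives the assertion.
\end{proof}

\section{Correctors and the effective potential}

We return to $0<\alpha\le1$. In this section $V$ is any potential tending to
zero at infinity, and $H=-\Delta+V$. A corrector removes the part of $V$ of
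size $\jp n^{-\alpha}$. It leaves a regular potential of size
$\jp n^{-2\alpha}$, together with errors that are smaller in an averaged
sense.

\begin{definition}\label{def:corrector}
A function $\phi$ is a \emph{corrector for $V$ with constant $\kappa\ge0$} if
\begin{equation}\label{eq:corrector}
 H(1+\phi)=-\kappa\jp n^{-2\alpha}+\nabla^*F+U
\end{equation}
for a vector field $F$ and a function $U$ such that:
\begin{enumerate}
\item[(i)] $\phi\in\ell^r$ for some $r<\infty$, and $\nabla\phi\in\ell^t$ for
every $t>p$;
\item[(ii)] $F\in\ell^q$ for some $2\le q<p$, and $U$ is negligible.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:criterion}
If $V$ has a corrector with constant $\kappa$, then
$N_H(E)/\Lambda_\alpha(E)\to\Phi_\alpha(\kappa)$ as $E\downarrow0$. For
$\alpha=1$, the negative spectrum of $H$ is finite if and only if
$\kappa\le A_d$.
\end{proposition}

\begin{proof}
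\emph{The transformed form.}
Put $\psi=1+\phi$ and $W=\kappa\jp n^{-2\alpha}$. The function $\psi$ is
bounded and tends to one. Insert \eqref{eq:corrector} in \eqref{eq:gsr}, sum
by parts, and use
\[
 \nabla_j(\psi v^2)(n)=\psi(n+e_j)\nabla_j(v^2)(n)+v(n)^2\nabla_j\phi(n).
\]
This gives
\begin{equation}\label{eq:transformed}
 \cQ[\psi v]=\cE[v]-\sum Wv^2+\cP[v],
\end{equation}
where $\cP$ is the form \eqref{eq:P} with
\begin{gather*}
 b_j(n)=\psi(n)\psi(n+e_j)-1,\qquad B_j(n)=\psi(n+e_j)F_j(n),\\
 Y=-\phi W+F\cdot\nabla\phi+\psi U.
\end{gather*}
All these forms are bounded, so \eqref{eq:transformed} extends to
$v\in\ell^2$.

We have $b\in\ell^r$ and $B\in\ell^q$, while $\jp n^{-\alpha}$ and
$\nabla\phi$ lie in $\ell^t$ for every $t>p$. For $t$ close to $p$, both
$1/r+2/t$ and $1/q+1/t$ exceed $2/p$. H\"older's inequality therefore shows
that
\begin{equation}\label{eq:negligible}
 |b|\jp n^{-2\alpha},\qquad|B|^2,\qquad|B|\jp n^{-\alpha},\qquad Y
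\end{equation}
are all negligible.

\emph{The counting function.}
Fix $0<\varepsilon<1$. Choose $R$ such that $|\psi^2-1|\le\varepsilon$ and
$|b|\le\varepsilon/2$ for $|n|\ge R-1$. We also have
\[
 |B_j\nabla_j(v^2)|\le\frac\varepsilon2|\nabla_jv|^2
   +\frac{B_j^2}{\varepsilon}\bigl(v(n)^2+v(n+e_j)^2\bigr).
\]
Hence there is a negligible $Z\ge0$, independent of $E$, such that
\[
 \Bigl|\cQ[\psi v]+E\|\psi v\|_2^2-\cE_E[v]+\sum Wv^2\Bigr|
 \le\varepsilon\,\cE_E[v]+\sum Zv^2
\]
for all $v\in\ell^2$ vanishing on $\{|n|\le R\}$. These functions form a
subspace of finite codimension $M$, which multiplication by $\psi$ maps
bijectively onto itself. Consequently,
\[
 N\Bigl(E;\frac{W-Z}{1+\varepsilon}\Bigr)-M\le N_H(E)
 \le N\Bigl(E;\frac{W+Z}{1-\varepsilon}\Bigr)+M.
\]
Apply Lemma~\ref{lem:count} and let $\varepsilon\downarrow0$.

\emph{Finiteness.}
Let $\alpha=1$. If $\kappa>A_d$, then $\Phi_1(\kappa)>0$, so there are
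infinitely many negative eigenvalues. If $\kappa\le A_d$,
Proposition~\ref{prop:stable} applies by \eqref{eq:negligible}. In view of
\eqref{eq:transformed}, $\cQ$ is nonnegative on the functions that vanish on
a large ball. They form a subspace of finite codimension, so the negative
spectrum is finite.
\end{proof}

\section{The random corrector}

Now let $V$ be given by \eqref{eq:model}, with $\EE|\omega_0|^p<\infty$. The
natural candidate for a corrector is $-G*V$. We modify it in two ways. The
potential is truncated, because $V^2$ has too few moments. The Green function
is cut off, because it is not square summable when $d\le4$.

\subsection{Truncation and moment inequalities}

Define the independent, centred variables
\[
 X_n:=V(n)\mathbf 1_{\{|V(n)|\le1\}}
      -\EE\bigl[V(n)\mathbf 1_{\{|V(n)|\le1\}}\bigr].
\]
Norms denoted by $\|\cdot\|_{L^t}$ refer to the probability space.

\begin{lemma}\label{lem:truncate}
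Almost surely, $V(n)\to0$ and $V(n)-X_n=O(\jp n^{-d})$. Moreover,
\begin{gather}
 \|X_n\|_{L^p}\le C\jp n^{-\alpha},\qquad
 \EE X_n^2=\lambda^2\jp n^{-2\alpha}+O(\jp n^{-d}),\label{eq:X-low}\\
 \sum_n\EE|X_n|^t<\infty\qquad(t>p).\label{eq:X-high}
\end{gather}
\end{lemma}

\begin{proof}
For $z>0$ and $t>p$,
\[
 \#\{n:\jp n^\alpha<z\}\le Cz^p,\qquad
 \sum_{\jp n^\alpha\ge z}z^t\jp n^{-\alpha t}\le C_tz^p.
\]
Take $z=\lambda|\omega_0|/\varepsilon$ in the first inequality and average.
This gives $\sum_n\mathbb P(|V(n)|>\varepsilon)<\infty$ for every
$\varepsilon>0$, so $V(n)\to0$ by the Borel--Cantelli lemma. The second
inequality, with $z=\lambda|\omega_0|$, gives \eqref{eq:X-high}. The first
bound in \eqref{eq:X-low} is immediate. Finally, for $k=1,2$,
\[
 \EE\bigl[|V(n)|^k\mathbf 1_{\{|V(n)|>1\}}\bigr]\le\EE|V(n)|^p\le C\jp n^{-d}.
\]
Since $\EE V(n)=0$, the remaining two assertions follow.
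\end{proof}

For $t\ge2$ we use Rosenthal's inequality \cite{Rosenthal} for independent
centred variables $Z_y$,
\begin{equation}\label{eq:Rosenthal}
 \EE\Bigl|\sum_yZ_y\Bigr|^t
 \le C_t\Bigl(\sum_y\EE Z_y^2\Bigr)^{t/2}+C_t\sum_y\EE|Z_y|^t.
\end{equation}
We also use the following consequence of the inequalities of Burkholder
\cite{Burkholder} and Minkowski, valid for martingale differences $D_k$:
\begin{equation}\label{eq:Burkholder}
 \Bigl\|\sum_kD_k\Bigr\|_{L^t}^2\le C_t\sum_k\|D_k\|_{L^t}^2.
\end{equation}
Put $K(x):=\jp x^{5/4-d}$. Then $K\le1$, and $K\in\ell^2$ because $d\ge3$.

\begin{lemma}\label{lem:moments}
Let $t\ge2$, and let $Z_y\in L^t$, $y\in\Z^d$, be independent and centred.
\begin{enumerate}
\item[(a)] Suppose that $|k(n,y)|\le CK(n-y)$ and $\sum_y\EE|Z_y|^t<\infty$.
Then $S(n)=\sum_yk(n,y)Z_y$ converges in $L^t$, and $S\in\ell^t$ almost
surely.
\item[(b)] For finitely supported coefficients $c_{xy}$,
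\[
 \Bigl\|\sum_{x\ne y}c_{xy}Z_xZ_y\Bigr\|_{L^t}^2
 \le C_t\sum_{x\ne y}c_{xy}^2\|Z_x\|_{L^t}^2\|Z_y\|_{L^t}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Rosenthal} and Jensen's inequality,
\[
 \EE|S(n)|^t\le C\sum_yK(n-y)^2\,\EE|Z_y|^t.
\]
The same estimate for finite parts of the series proves convergence, and
summing over $n$ proves (a). For (b), order the sites. The variables
$D_x=Z_x\sum_{y<x}(c_{xy}+c_{yx})Z_y$ are martingale differences, and the two
factors of $D_x$ are independent. Apply \eqref{eq:Burkholder} first to
$\sum_xD_x$ and then to each inner sum.
\end{proof}

\subsection{Construction of the corrector}

We need the standard bounds \cite[Section~4.3]{LL}
\[
 0<G(x)\le C\jp x^{2-d},\qquad|\nabla G(x)|\le C\jp x^{1-d}.
\]
Fix a Lipschitz function $\chi:\R^d\to[0,1]$ which equals one for $|x|\le1$
and zero for $|x|\ge2$. Put
\[
 L_y:=\jp y^{\alpha/2},\qquad
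 G_y(x):=G(x-y)\,\chi\Bigl(\frac{x-y}{L_y}\Bigr),\qquad
 R_y(x):=G(x-y)-G_y(x).
\]
Note that $G_y(y)=g_d$. By the product rule, $|\nabla G_y(x)|$ and
$|\nabla R_y(x)|$ are at most $C\jp{x-y}^{1-d}$. The latter vanishes unless
$|x-y|\ge L_y-1$. Hence
\begin{equation}\label{eq:kernels}
 |\nabla G_y(x)|\le CK(x-y),\qquad
 |\nabla R_y(x)|\le CL_y^{-1/4}K(x-y).
\end{equation}
If $G_y(x)\ne0$, then $|x-y|\le2\jp y^{1/2}$, so that $\jp y\asymp\jp x$ and
$|x-y|\le CL_x$. Since $\sum_{|z|\le L}\jp z^{4-2d}\le CL$ for $L\ge1$, we
obtain
\begin{equation}\label{eq:variance}
 \sum_yG_y(x)^2\jp y^{-2\alpha}\le C\jp x^{-3\alpha/2}.
\end{equation}

\begin{proposition}\label{prop:random}
Almost surely, the function $\phi(x):=-\sum_yG_y(x)X_y$ is a corrector for
$V$ with constant $\kappa=g_d\lambda^2$.
\end{proposition}

\begin{proof}
\emph{Size of $\phi$.}
The sum defining $\phi(x)$ is finite. By \eqref{eq:Rosenthal},
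\eqref{eq:X-low} and \eqref{eq:variance},
\[
 \EE|\phi(x)|^{2p}\le C\jp x^{-3d/2}+C\sum_yG(x-y)^{2p}\,\EE|X_y|^{2p}.
\]
Since $2p\ge6$, we have $G\in\ell^{2p}$. The right side is therefore summable
in $x$, by \eqref{eq:X-high}, and $\phi\in\ell^{2p}$ almost surely.
Lemma~\ref{lem:moments}(a), with \eqref{eq:kernels} and \eqref{eq:X-high},
gives $\nabla\phi\in\ell^t$ almost surely for all rational $t>p$, and hence
for all $t>p$. This is condition (i).

\emph{The equation.}
We separate the diagonal term in $X_x\phi(x)$ and write
\begin{equation}\label{eq:Xphi}
 X_x\phi(x)=-g_d\,\EE X_x^2-\xi_x-\zeta_x,
\end{equation}
where
\[
 \xi_x:=g_d\bigl(X_x^2-\EE X_x^2\bigr),\qquad
 \zeta_x:=X_x\sum_{y\ne x}G_y(x)X_y.
\]
Define
\begin{gather*}
 F^{(1)}(n):=\sum_yX_y\nabla R_y(n),\\
 F^{(2)}(n):=\sum_x\xi_x\nabla G(n-x),\qquad
 F^{(3)}(n):=\sum_x\zeta_x\nabla G(n-x).
\end{gather*}
We show below that these series converge in $L^q$, where $q:=9p/10>2$. The
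finite difference operator $\nabla^*$ may then be applied term by term. Since
$\nabla^*\nabla G=\delta_0$ and $\nabla^*\nabla R_y=\delta_y+\Delta G_y$, we
have almost surely
\[
 \nabla^*F^{(1)}=X-\Delta\phi,\qquad
 \nabla^*F^{(2)}=\xi,\qquad\nabla^*F^{(3)}=\zeta.
\]
Now
\[
 H(1+\phi)=(X-\Delta\phi)+X\phi+(V-X)(1+\phi).
\]
Together with \eqref{eq:Xphi}, this gives \eqref{eq:corrector} with
$F=F^{(1)}-F^{(2)}-F^{(3)}$ and
\[
 U=(V-X)(1+\phi)-g_d\bigl(\EE X_n^2-\lambda^2\jp n^{-2\alpha}\bigr).
\]
By Lemma~\ref{lem:truncate}, $U=O(\jp n^{-d})$. Thus $U\in\ell^s$ for every
$s>1$, and $U$ is negligible.

\emph{Size of $F$.}
For $F^{(1)}$, use \eqref{eq:kernels} and Lemma~\ref{lem:moments}(a) with
$Z_y=L_y^{-1/4}X_y$. The hypothesis holds because
\[
 \EE|Z_y|^q\le C\jp y^{-9\alpha q/8}=C\jp y^{-81d/80}.
\]
For $F^{(2)}$, use the same lemma with $Z_x=\xi_x$. Here
$\sum_x\EE|\xi_x|^q\le C\sum_x\EE|X_x|^{2q}$, which is finite by
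\eqref{eq:X-high} because $2q>p$.

For $F^{(3)}$, Lemma~\ref{lem:moments}(b), \eqref{eq:X-low} and
\eqref{eq:variance} give
\begin{align*}
 \|F^{(3)}(n)\|_{L^q}^2
 &\le C\sum_xK(n-x)^2\jp x^{-2\alpha}\sum_yG_y(x)^2\jp y^{-2\alpha}\\
 &\le C\sum_xK(n-x)^2\jp x^{-7\alpha/2}.
\end{align*}
The same estimate for finite sets of sites $x$ proves convergence. We have
$K^2\in\ell^1$, and $\jp x^{-7\alpha/2}\in\ell^{q/2}$ because
$7\alpha q/4>d$. Young's inequality now gives
$\sum_n\EE|F^{(3)}(n)|^q<\infty$. Hence $F\in\ell^q$ almost surely, and
condition (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:truncate}, $V$ is almost surely a compact multiplication
operator, so $\sigma_{\rm ess}(H)=[0,4d]$. Propositions~\ref{prop:random} and
\ref{prop:criterion} give \eqref{eq:main-count}. For $\alpha=1$ they also
show that the negative spectrum is finite exactly when $g_d\lambda^2\le A_d$,
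which is \eqref{eq:main-critical}.

If $\EE(\omega_0)_-^p=\infty$, then $\sum_n\mathbb P(V(n)<-M)=\infty$ for
every $M>0$. By the second Borel--Cantelli lemma, $\inf V=-\infty$ almost
surely. Since $\cQ[\delta_n]=2d+V(n)$, the operator is unbounded below.
\end{proof}

\section{Spectral consequences and remaining cases}

Theorem~\ref{thm:main} also describes the upper spectral edge, and it
determines which eigenvalue sums converge.

\begin{corollary}
Under the assumptions of the first part of Theorem~\ref{thm:main}, the same
counting law and the same critical coupling hold for the eigenvalues above
$4d$. If $\alpha<1$ and $E_k$ are the eigenvalues outside $[0,4d]$, then
almost surely
\[
 \sum_k\operatorname{dist}(E_k,[0,4d])^\gamma<\infty
 \quad\Longleftrightarrow\quad
 \gamma>\frac d2\Bigl(\frac1\alpha-1\Bigr).
\]
\end{corollary}

\begin{proof}
Multiplication by $(-1)^{n_1+\dots+n_d}$ conjugates $4d-H$ to $-\Delta-V$,
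and the variables $-\omega_n$ satisfy the same assumptions. Put
$\gamma_0=\frac d2(\frac1\alpha-1)$. By \eqref{eq:main-count}, the $k$th
largest distance is asymptotic to a positive multiple of $k^{-1/\gamma_0}$,
which proves the equivalence.
\end{proof}

Proposition~\ref{prop:criterion} does not involve randomness. It also gives
the leading term in the lattice version of the mean-zero problem considered
in \cite{Raikov}, when the oscillating factor is a trigonometric polynomial.

\begin{corollary}
Let $f(n)=\sum_\theta c_\theta e^{i\theta\cdot n}$ be real, where $\theta$
runs over finitely many distinct nonzero points of $(\R/2\pi\Z)^d$. The
conclusions of Proposition~\ref{prop:criterion} hold for
$V=f\jp n^{-\alpha}$, with
\[
 \kappa=\sum_\theta\frac{|c_\theta|^2}{e(\theta)}.
\]
In particular, $-\Delta+\lambda(-1)^{n_1+\dots+n_d}\jp n^{-1}$ has finitely
many negative eigenvalues if and only if $\lambda^2\le d(d-2)^2$.
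\end{corollary}

\begin{proof}
Put $\rho(x)=\jp x^{-\alpha}$,
$u(n)=\sum_\theta c_\theta e^{i\theta\cdot n}/e(\theta)$ and $\phi=-u\rho$.
Then $-\Delta u=f$, and condition (i) holds. Taylor expansion of $\rho$ gives
\[
 H(1+\phi)=-fu\rho^2+\sum_j\bigl(u(n+e_j)-u(n-e_j)\bigr)\partial_j\rho
           +O(\jp n^{-\alpha-2}).
\]
The mean of $fu$ is $\kappa$. Apart from $-\kappa\rho^2$ and the remainder,
the right side is therefore a finite sum of terms $\sigma k$, where
$\sigma\in\{\rho^2,\partial_j\rho\}$ and $k$ is a trigonometric polynomial of
mean zero. Each such $k$ equals $\nabla^*T$ for a bounded field $T$, and
\[
 \sigma k=\nabla^*(\sigma T)+O(\jp n^{-2\alpha-1}).
\]
Thus \eqref{eq:corrector} holds with $F=O(\jp n^{-2\alpha})$ and
$U=O(\jp n^{-3\alpha})$, which gives condition (ii). The last assertion
follows from $e(\pi,\dots,\pi)=4d$.
\end{proof}

Two cases are not covered. The first consists of the asymmetric laws for
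which the negative part of $\omega_0$ has a moment of order $d/\alpha$ but
the positive part does not. The potential then fails to tend to zero. The
second consists of dimensions one and two, where $g_d$ is infinite and the
laws above cannot hold in the same form.

\end{document}
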